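# Small profinite groups: a counterexample to Newelski's conjecture and the sharp structure theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Newelski conjectured in 2001 that every small profinite group has an open abelian subgroup. We disprove this conjecture and prove the statement that replaces it. Every small profinite group has finite exponent and an open nilpotent subgroup. For every prime $p$ and every $c\ge2$, there is a small pro-$p$ group all of whose open subgroups have nilpotency class exactly $c$. We also settle the two corresponding conjectures of Krupiński and Wagner on small profinite rings.

## 1. Introduction

All profinite groups and rings in this paper are second countable. A *small profinite group* is a pair $(H,G)$ of profinite groups such that $G$ acts continuously on $H$ by automorphisms, with countably many orbits on $H^n$ for every $n$. Small profinite rings (associative, not necessarily unital) are defined in the same way. We often omit $G$, and *invariant* means $G$-invariant. This notion of smallness is due to Newelski [N]. It is unrelated to having finitely many open subgroups of each index.

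Newelski's theory is the origin of Krupiński's theory of small Polish structures [K2]. In both theories a central problem is to find the algebraic structure that smallness forces on a group. As Dobrowolski [D] points out, interesting examples of small groups are hard to construct. The main conjecture on small profinite groups is the following.

**Newelski's conjecture** [N]. *Every small profinite group is abelian-by-finite.*

It has been divided into three conjectures on a small profinite group $H$, which [KW2] describes as wide open:

- **(A)** $H$ is soluble-by-finite.
- **(B)** If $H$ is soluble-by-finite, then it is nilpotent-by-finite.
- **(C)** If $H$ is nilpotent-by-finite, then it is abelian-by-finite.

Krupiński and Wagner [KW1] also conjectured that a small profinite ring has nilpotent Jacobson radical and, more strongly, has an open ideal with zero multiplication. See also [DK, Conjectures 0.5–0.7].

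### Previous results

To my knowledge, the strongest earlier results are these.

- Small profinite groups are locally finite [N]. Every abelian profinite group of finite exponent is small for a suitable $G$ [K1].
- Wagner [Wa] proved Newelski's conjecture under the additional hypothesis of $m$-stability. Newelski proved it under $m$-normality (see [K3, §3]).
- If $G$ is only Polish, small compact $G$-groups that are $nm$-stable are soluble-by-finite [K2]. They are in fact nilpotent-by-finite, and abelian-by-finite when their $\mathcal{NM}$-rank is finite or of the form $\omega^\alpha$ [KW2].
- The Jacobson radical of a small profinite ring is open and nil of bounded index [KW1]. The second assertion is generalized in [DK].
- Conjecture (A) implies the nilpotence conjecture for rings [K3], which implies (B) [KW1].

### New results

The following theorems involve no stability hypothesis.

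**Theorem 1.** *For every prime $p$ and every $c\ge2$, there is a small pro-$p$ group all of whose open subgroups have nilpotency class exactly $c$ and derived length exactly $\lfloor\log_2c\rfloor+1$. If $p>c$, it has exponent $p$.*

**Theorem 2.** *Every small profinite group has finite exponent and an open nilpotent subgroup. Every small pro-$p$ group is nilpotent.*

**Theorem 3.** *The Jacobson radical of a small profinite ring is nilpotent, so every such ring has an open nilpotent ideal. There is a small commutative profinite ring in which no open ideal has zero multiplication.*

Thus Newelski's conjecture and (C) are false, while (A) and (B) are true. Compactness of $G$ is essential in Theorem 2: for any finite group $S$, the group $\mathrm{Sym}(\omega)$ has countably many orbits on tuples from $S^\omega$ [K2].

Section 2 proves Theorem 1 and is independent of the remaining sections. The proof of Theorem 2 rests on a finiteness lemma in Section 3. Beyond standard facts, it uses two published theorems, of P. Hall and J. S. Wilson, which are stated where they are needed.

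## 2. The counterexamples

Fix $p$ and $c\ge2$. We iterate a truncated wreath product. The truncation keeps the nilpotency class at most $c$. It also retains a form of Shapiro's lemma, which will give smallness.

### 2.1. Filtered groups

A *filtered group* is a finite $p$-group $\Gamma$ with subgroups $\Gamma=F_1\ge F_2\ge\cdots$ such that
$$F_{c+1}=1,\qquad [F_i,F_j]\le F_{i+j},\qquad x^p\in F_{pi}\ \text{ for }x\in F_i.$$
The *weight* $\operatorname{wt}(x)$ is the largest $i\le c+1$ with $x\in F_i$. Only the identity has weight $c+1$. An automorphism is *filtered* if it preserves weights.

A *basis* of $\Gamma$ is a list $x_1,\dots,x_n$ of nonidentity elements, in any order, whose members of weight $i$ give an $\mathbb F_p$-basis of $F_i/F_{i+1}$ for each $i$. Its *monomials* are the elements
$$(x_1-1)^{e_1}\cdots(x_n-1)^{e_n}\in\mathbb F_p\Gamma,\qquad 0\le e_j<p.$$
Such a monomial has weight $\sum e_j\operatorname{wt}(x_j)$.

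Let $E_k\subseteq\mathbb F_p\Gamma$ be the span of all products $(h_1-1)\cdots(h_r-1)$ with $\sum\operatorname{wt}(h_j)\ge k$. Then $E_0=\mathbb F_p\Gamma$ and $E_kE_l\subseteq E_{k+l}$. The next lemma is classical (Jennings [J], Lazard [L]).

**Lemma 2.1.** *For any basis of $\Gamma$, the monomials of weight at least $k$ form a vector space basis of $E_k$.*

*Proof.* The map $x\mapsto x-1$ induces a homomorphism $F_i/F_{i+1}\to E_i/E_{i+1}$. Hence $E_k/E_{k+1}$ is spanned by products of the $x_j-1$ of total weight $k$. For $x\in F_i$ and $y\in F_j$ we have
$$(x-1)(y-1)-(y-1)(x-1)\equiv[x,y]-1\pmod{E_{i+j+1}},\qquad (x-1)^p=x^p-1.$$
By induction on the number of factors, and then on the number of inversions, $E_k/E_{k+1}$ is spanned by the monomials of weight $k$.

The augmentation ideal is nilpotent, so $E_k=0$ for large $k$. Thus the monomials of weight at least $k$ span $E_k$. There are $p^n=|\Gamma|$ monomials in all, and they span $\mathbb F_p\Gamma$, so they are independent. ∎

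The dual space $(\mathbb F_p\Gamma)^*$ is a left $\mathbb F_p\Gamma$-module under $(e\varphi)(x)=\varphi(xe)$. Put
$$P_d=\{\varphi:\varphi(E_{d+1})=0\}\quad(d\ge0),\qquad P_d=0\quad(d<0).$$
Then $E_iP_d\subseteq P_{d-i}$. By Lemma 2.1, $\dim P_d/P_{d-1}$ is the number of monomials of weight $d$. Define
$$\Gamma^+=P_{c-1}\rtimes\Gamma,\qquad F_i\Gamma^+=P_{c-i}\rtimes F_i\Gamma,$$
with multiplication $(\varphi,h)(\psi,k)=(\varphi+h\psi,hk)$.

This is again a filtered group. The inclusion $(h-1)P_d\subseteq P_{d-i}$ for $h\in F_i\Gamma$ shows that the subgroups $F_i\Gamma^+$ are normal and satisfy the commutator condition. The power condition follows from the same inclusion and the formula
$$(\varphi,h)^p=((h-1)^{p-1}\varphi,\ h^p).$$
The construction is canonical, so every filtered automorphism of $\Gamma$ lifts to one of $\Gamma^+$.

A *strict lift* of a subgroup $A\le\Gamma$ is a subgroup of $\Gamma^+$ that projects onto $A$ by a weight-preserving isomorphism.

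**Lemma 2.2.** *Any two strict lifts of $A$ are conjugate by a filtered automorphism of $\Gamma^+$ that induces the identity on the quotient $\Gamma$.*

*Proof.* For $\varphi\in P_c$, the map
$$(\psi,h)\longmapsto(\psi+(h-1)\varphi,\ h)$$
is a filtered automorphism of $\Gamma^+$ inducing the identity on $\Gamma$. A strict lift has the form $\{(\delta(a),a):a\in A\}$, where
$$\delta(ab)=\delta(a)+a\delta(b),\qquad\delta(a)\in P_{c-\operatorname{wt}(a)}.$$
It suffices to find $\varphi\in P_c$ with $\delta(a)=(a-1)\varphi$ for all $a\in A$. Every strict lift is then conjugate to $\{(0,a):a\in A\}$.

First we solve these equations in $(\mathbb F_p\Gamma)^*$. Choose representatives $t$ of the cosets $tA$, and define $\varphi_0(ta)=\delta(a)(t)$. For $a,b\in A$,
$$((b-1)\varphi_0)(ta)=\delta(ab)(t)-\delta(a)(t)=\delta(b)(ta).$$
So $(b-1)\varphi_0=\delta(b)$. The same equations hold for any $\varphi$ that agrees with $\varphi_0$ on the left ideal
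$$I=\sum_{a\in A}\mathbb F_p\Gamma\,(a-1).$$
This ideal is the kernel of $\mathbb F_p\Gamma\to\mathbb F_p[\Gamma/A]$, so $\dim I=|\Gamma|-|\Gamma:A|$.

Give $A$ the induced filtration. Extend a basis of $A$ to a basis of $\Gamma$, listing the basis of $A$ last. The monomials involving at least one member of the basis of $A$ lie in $I$. There are $|\Gamma|-|\Gamma:A|$ of them, so they span $I$. Let $\varphi$ agree with $\varphi_0$ on these monomials and vanish on the others.

One of these monomials, if it has weight at least $c+1$, can be written as $e(a-1)$ with $a\in A$ and $e\in E_{c+1-\operatorname{wt}(a)}$. Then
$$\varphi(e(a-1))=\delta(a)(e)=0.$$
So $\varphi$ vanishes on all monomials of weight at least $c+1$, and $\varphi\in P_c$. ∎

### 2.2. Proof of Theorem 1

Let $\Gamma_0$ be cyclic of order $p$, with $F_2\Gamma_0=1$. Put
$$\Gamma_{n+1}=\Gamma_n^+,\qquad H=\varprojlim\Gamma_n,$$
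with projections $\pi_n:H\to\Gamma_n$. Let $G_0=\operatorname{Aut}(\Gamma_0)$. Let $G_{n+1}$ be the group of filtered automorphisms of $\Gamma_{n+1}$ that lift an element of $G_n$. The maps $G_{n+1}\to G_n$ are surjective, and the profinite group $G=\varprojlim G_n$ acts continuously on $H$.

The group $H$ has class at most $c$, and its exponent divides every power of $p$ exceeding $c$. In particular it is locally finite.

**Smallness.** For $h\in H$, the sequence $\operatorname{wt}(\pi_nh)$ is nonincreasing. Say that a finite tuple $\bar a$ *settles at $n$* if
$$\operatorname{wt}(\pi_mh)=\operatorname{wt}(\pi_nh)\quad\text{for all }m\ge n\text{ and all }h\in\langle\bar a\rangle.$$
Since $\langle\bar a\rangle$ is finite, every tuple settles at some $n$.

Suppose that $\bar a$ and $\bar b$ settle at $n$ and that $\pi_n\bar a=\pi_n\bar b$. We construct compatible elements $g_m\in G_m$, for $m\ge n$, with $g_m\pi_m\bar a=\pi_m\bar b$. Start with $g_n=1$. Given $g_m$, lift it to $g'\in G_{m+1}$. The tuples $g'\pi_{m+1}\bar a$ and $\pi_{m+1}\bar b$ both project to $\pi_m\bar b$, and both generate strict lifts of $\langle\pi_m\bar b\rangle$. Lemma 2.2 gives an automorphism carrying the first lift to the second. Since it induces the identity on $\Gamma_m$, it carries the first tuple to the second. Compose it with $g'$ to obtain $g_{m+1}$.

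Thus $\bar a$ and $\bar b$ lie in the same $G$-orbit. There are only countably many pairs $(n,\pi_n\bar a)$, so $(H,G)$ is small.

**Nilpotency class.** By construction,
$$F_i\Gamma^+/F_{i+1}\Gamma^+\cong(P_{c-i}/P_{c-i-1})\oplus(F_i\Gamma/F_{i+1}\Gamma).$$
Since $\Gamma_0$ has an element of weight $1$, every $\Gamma_m$ with $m\ge1$ has an element of weight $c-1$. Hence $P_{c-1}\ne P_{c-2}$ for these groups, and $\dim\Gamma_m/F_2\Gamma_m\to\infty$.

Every open subgroup of $H$ contains some $\ker\pi_n$. Fix $n$, and put $Q_m=\pi_m(\ker\pi_n)$ for $m\ge n$. Then $Q_{m+1}=P_{c-1}\rtimes Q_m$, where $P_{c-1}$ is formed for $\Gamma_m$. The index of $Q_m$ in $\Gamma_m$ is constant. So for large $m$ there are $x_1,\dots,x_{c-1}\in Q_m$ that are independent modulo $F_2\Gamma_m$.

By Lemma 2.1, the element $e=(x_1-1)\cdots(x_{c-1}-1)$ is not in $E_c$. Choose $\varphi\in P_{c-1}$ with $\varphi(e)\ne0$. Then $e\varphi$ is a nontrivial commutator of length $c$ in $Q_{m+1}$. So every open subgroup has class exactly $c$.

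**Derived length.** We show by induction on $j$ that, if $2^j\le c$, then for large $m$ the derived subgroup $Q_m^{(j)}$ contains an element $y_j$ of weight $2^j$. The case $j=0$ was just proved. The embeddings $Q_m\le Q_{m+1}$ preserve weights, so we may suppose that $y_0,\dots,y_{j-1}$ have been found in one $Q_m$ with $m$ large.

Put $r=c-2^j$. Choose $x_1,\dots,x_r\in\Gamma_m$ such that $y_0,x_1,\dots,x_r$ are independent modulo $F_2\Gamma_m$, and set
$$e=(x_1-1)\cdots(x_r-1),\qquad f=(y_{j-1}-1)\cdots(y_0-1).$$
Then $ef$ is a monomial of weight $c-1$ for a suitable basis. Choose $\varphi\in P_{c-1}$ with $\varphi(ef)\ne0$. The element $y_j=f\varphi$ lies in $Q_{m+1}^{(j)}$ and in $P_r\setminus P_{r-1}$, so it has weight $2^j$.

Hence every open subgroup has derived length at least $\lfloor\log_2c\rfloor+1$. This is the maximum possible for class $c$. ∎

### 2.3. The ring in Theorem 3

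Take $c=2$, and put $W=\varprojlim F_2\Gamma_n$ and $V=H/W$. Both groups are elementary abelian, and commutation induces an alternating bilinear map $\beta:V\times V\to W$. Make $R=V\oplus W$ a ring by
$$(v,w)(v',w')=(0,\beta(v,v')).$$
All triple products vanish, so $R$ is associative. It is small because it is an equivariant image of $H\times W\subseteq H^2$. No open subgroup of $H$ is abelian, so no open additive subgroup of $R$ has zero multiplication. For $p=2$ the ring is commutative. This proves the second part of Theorem 3.

## 3. A finiteness lemma

We first recall some basic facts, which go back to [N]. A small profinite group $(H,G)$ has a base at the identity of invariant open normal subgroups. Smallness passes to closed invariant subgroups, and to quotients by those that are normal. It persists when $G$ is replaced by an open subgroup or by the stabilizer of a finite tuple. It also persists when we add the inner automorphisms, replacing $G$ by $H\rtimes G$.

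**Lemma 3.1.** *Let $H$ be a small profinite group or ring.*

1. *Every nonempty closed invariant subset of $H^n$ contains a relatively open orbit.*
2. *$H$ is locally finite.*
3. *Every ascending chain of closed invariant subgroups stabilizes.*
4. *If the underlying group is abelian, it has finite exponent.*

*Proof.* (1) Orbits are compact, so this follows from Baire's theorem.

(2) The closed subgroup or subring generated by a finite tuple is fixed pointwise by the stabilizer of that tuple. It is therefore a countable compact group, hence finite.

(3) Let $K$ be the closure of the union of the chain. Some member of the chain meets an orbit that is open in $K$. That member contains the orbit, so it has finite index in $K$.

(4) Apply (2) and (3) to the subgroups $\{x:n!\,x=0\}$. ∎

The next lemma is the main tool. The map $f$ in it is not assumed to have any algebraic property.

**Lemma 3.2.** *Let a profinite group $G$ act continuously on compact Hausdorff spaces $X$ and $Y$, and continuously by automorphisms on a pro-$p$ group $W$. Suppose that $W$ contains an open orbit. Let $f:X\times Y\to W$ be a continuous equivariant map whose image topologically generates $W$. Then there are finite sets $X_0\subseteq X$ and $Y_0\subseteq Y$ such that*
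$$f(X_0\times Y)\ \cup\ f(X\times Y_0)$$
*topologically generates $W$.*

*Proof.* Passing to the Frattini quotient, we may assume that $W$ is elementary abelian, written additively. Choose $w\in W$ and an invariant open subgroup $W_0$ with $w+W_0\subseteq Gw$. Let $W^*$ be the group of continuous homomorphisms $W\to\mathbb F_p$. All $G$-orbits in $W^*$ are finite.

*Claim. If $\lambda\in W^*$ does not vanish on $W_0$, then there is $g\in G$ such that $g\lambda-\lambda$ is nonzero and vanishes on $W_0$.*

Let $\zeta=e^{2\pi i/p}$. The function
$$\Theta(z)=\sum_{\kappa\in G\lambda}\zeta^{\kappa(z)}$$
is $G$-invariant, hence constant on $w+W_0$. Integrating against the normalized Haar measure of $W_0$ gives
$$0=\int_{W_0}\Theta(w+z)\,\zeta^{-\lambda(z)}\,dz=\sum_{\substack{\kappa\in G\lambda\\ \kappa|W_0=\lambda|W_0}}\zeta^{\kappa(w)}.$$
The term with $\kappa=\lambda$ is nonzero, so the sum has another term. This proves the claim.

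Let $\bar f:X\times Y\to W/W_0$ be the induced map. Call $x,x'\in X$ equivalent if $\bar f(x,\cdot)=\bar f(x',\cdot)$, and define an equivalence on $Y$ in the same way. Both relations are $G$-invariant. Since $\bar f$ is locally constant on a compact product, both have finitely many classes. Let $X_0$ and $Y_0$ be sets of representatives. For every $g\in G$, the set $gY_0$ is again a set of representatives. Consequently:

$(*)$ If $\mu\in W^*$ vanishes on $W_0$ and on $f(X_0\times gY_0)$ for some $g\in G$, then it vanishes on $f(X\times Y)$, and so $\mu=0$.

Now let $\lambda\in W^*$ vanish on $f(X_0\times Y)\cup f(X\times Y_0)$. By duality it suffices to prove that $\lambda=0$. If $\lambda$ vanishes on $W_0$, this follows from $(*)$. Otherwise take $g$ from the claim. By equivariance, $g\lambda$ vanishes on $f(X\times gY_0)$. So both $\lambda$ and $g\lambda$ vanish on $f(X_0\times gY_0)$. Then $(*)$ gives $g\lambda-\lambda=0$, a contradiction. ∎

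We will apply the lemma to maps into a small pro-$p$ group, with $W$ the closed subgroup generated by the image. Lemma 3.1(1) supplies the open orbit.

## 4. Small pro-$p$ groups are soluble

For a group $T$ acting on an abelian group $M$, write $[M,T]=\sum_{t\in T}(t-1)M$, and write $[M,{}_kT]$ for the $k$-fold iterate. In this sum it suffices to let $t$ range over a generating set of $T$.

**Proposition 4.1.** *Every small pro-$p$ group is soluble.*

*Proof.* By Lemma 3.1(3), a small group has a maximal soluble closed invariant normal subgroup. By passing to the quotient, we see that it suffices to show that every nontrivial small pro-$p$ group $H$ has a nontrivial such subgroup. We may assume that $H$ is infinite. We may also assume that $G$ induces all inner automorphisms, so that invariant subgroups are normal.

**Step 1: a normal subgroup with special generators.** Choose an open orbit $O\subseteq H^2$ and $(a,b)\in O$. Since $H$ is infinite, $(a,b)\ne(1,1)$. So $\langle a,b\rangle$ is a nontrivial finite $p$-group. Choose a group word $w$ such that $w(a,b)$ is a nontrivial central element of $\langle a,b\rangle$. Since $O$ is an orbit,
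$$w(x,y)\text{ commutes with }x\text{ and }y\quad\text{for all }(x,y)\in O.\tag{1}$$
Let $N$ be the closed subgroup generated by $w(O)$. It is nontrivial and invariant.

The set $O$ is compact and open. It is therefore a finite union of cosets $X\times Y$ of $U\times U$, for some invariant open normal subgroup $U$. Apply Lemma 3.2 to $w$ on each of these cosets, using the open subgroup of $G$ that acts trivially on $H/U$. We obtain a finite set $B\subseteq H$ such that
$$N=\overline{\big\langle\,w(x,y):(x,y)\in O,\ x\in B\text{ or }y\in B\,\big\rangle}.\tag{2}$$
Put $T=\langle B\rangle$. This is a finite $p$-group.

**Step 2: the action of $N$ on abelian sections.** Call $M=K/L$ *admissible* if $L\le K\le U$ are closed normal subgroups of $H$ and $M$ is finite abelian. We write $M$ additively, with $H$ acting by conjugation. We claim that, for $(x,y)\in O$ and $s=w(x,y)$,
$$(s-1)M\subseteq(x-1)M\cap(y-1)M.\tag{3}$$

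Let $m\in K$. Then $(mx,y)\in O$, and $w(mx,y)=m's$ for some $m'\in K$. By (1), we have $xs=sx$ and $(mx)(m's)=(m's)(mx)$. In $M$ these equations give
$$m+x\cdot m'=m'+s\cdot m.$$
Thus $(s-1)m=(x-1)m'$. The same argument applies to $y$, which proves (3).

By (2) and (3), $[M,N]\subseteq[M,T]$. Since $N$ is normal, $[M,N]$ is again admissible. Induction now gives
$$[M,{}_kN]\subseteq[M,{}_kT]\quad\text{for all }k.$$
The augmentation ideal of $(\mathbb Z/p^2\mathbb Z)[T]$ is nilpotent. So there is a single $k$ such that $[M,{}_kN]=0$ for every admissible $M$ with $p^2M=0$.

If $d\in\gamma_k(N)$, then $d-1$ lies in the $k$-th power of the augmentation ideal of $\mathbb ZN$. Hence the closed invariant subgroup
$$D=U\cap\overline{\gamma_k(N)}$$
acts trivially on every admissible section of exponent dividing $p^2$.

**Step 3: a soluble normal subgroup.** If $D=1$, then $N\cap U$ is nilpotent and $N/(N\cap U)$ is a finite $p$-group. Then $N$ is soluble and we are done.

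Otherwise let $\Omega$ be the closed subgroup generated by the elements of order $p$ in $D$. It is invariant, and it is nontrivial because $D$ is torsion. We show that $\Omega$ is metabelian. It suffices to check this in each quotient $\bar H=H/L$ with $L\le U$ open and normal.

Let $A$ be maximal among the abelian normal subgroups of $\bar H$ contained in the image $\bar D$ of $D$. Then $C_{\bar D}(A)=A$. Indeed, otherwise $C_{\bar D}(A)/A$ would contain a nontrivial central element of $\bar H/A$, and we could enlarge $A$.

Write $A$ additively. Let $z\in D$ have order $p$, and let $\delta=z-1\in\operatorname{End}(A)$. The section $A/p^2A$ is admissible, so $\delta A\subseteq p^2A$. The equation $(1+\delta)^p=1$ gives
$$p\,\delta A\subseteq\delta^2A\subseteq p^2\delta A.$$
Hence $p\,\delta A=0$. If $z'\in D$ also has order $p$ and $\delta'=z'-1$, then $\delta\delta'A\subseteq p^2\delta A=0$. Likewise $\delta'\delta A=0$.

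So $z$ and $z'$ induce commuting automorphisms of $A$. The derived subgroup of the image of $\Omega$ therefore lies in $C_{\bar D}(A)=A$, and is abelian. ∎

## 5. From solubility to nilpotence

The reductions in [K3] and [KW1] show that (A) implies both the nilpotence conjecture for rings and (B). Lemma 3.2 gives short direct proofs, which we include. The idea of passing from rings to soluble groups is taken from [KW1].

**Proposition 5.1.** *A small profinite ring $J$ that is an inverse limit of finite nilpotent rings is nilpotent.*

*Proof.* By Lemma 3.1(4), $J$ is the product of finitely many primary components. So we may assume that its additive group is pro-$p$. By Lemma 3.1(3), it suffices to find a nonzero closed invariant nilpotent ideal whenever $J\ne0$.

Apply Lemma 3.2 to multiplication $J\times J\to J$. By local finiteness, we obtain a nonzero finite subring $B$ with
$$J^2\subseteq\overline{BJ+JB}.$$
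The ring $B$ embeds in a finite nilpotent quotient of $J$. So it contains some $u\ne0$ with $uB=Bu=0$. It follows that $uJ^2u=0$, and the ideal generated by $u$ has fourth power zero.

Let
$$X=\{r\,g(u)\,s:\ g\in G,\ r,s\in J\cup\{1\}\},$$
where $1$ is a formal identity. This set is compact and invariant, and each of its elements generates a nilpotent ideal. Its closed additive span $I$ is a nonzero invariant ideal.

Apply Lemma 3.2 to multiplication $X\times X\to J$. It shows that $I^2$ lies in the closure of the ideal generated by finitely many elements of $X$. That ideal is nilpotent, and so is its closure. Hence $I$ is nilpotent. ∎

**Proof of Theorem 3.** The Jacobson radical of a small profinite ring is closed and invariant, and its image in each finite quotient is nilpotent. So it is nilpotent by Proposition 5.1. It is open by [KW1]. The counterexample was given in §2.3. ∎

We use the following theorem of P. Hall [H].

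> If $N$ is a nilpotent normal subgroup of a group $\Gamma$, and $\Gamma/[N,N]$ is nilpotent, then $\Gamma$ is nilpotent. Its class is bounded in terms of the classes of $N$ and $\Gamma/[N,N]$.

By passing to finite quotients, the same holds for profinite groups and closed commutator subgroups.

**Proposition 5.2.** *Every small pro-$p$ group $H$ is nilpotent.*

*Proof.* By Proposition 4.1, $H$ is soluble. By Hall's theorem and induction on the derived length, we may assume that $M=\overline{[H,H]}$ is abelian. We must show that $V=H/M$ acts nilpotently on $M$. The group $M$ has finite exponent, and each $p^iM/p^{i+1}M$ is a quotient module of $M/pM$. So we may assume that $pM=0$.

Let $\Lambda=\mathbb F_p[[V]]$, a commutative ring, and let $\mathfrak m$ be its augmentation ideal. For $m\in M$, the map $\lambda\mapsto\lambda m$ identifies $\Lambda/\operatorname{Ann}(m)$ with the closed subgroup $\Lambda m$. This identification is equivariant for the stabilizer $G_m$, so $(\Lambda/\operatorname{Ann}(m),G_m)$ is a small profinite ring. Since $V$ is pro-$p$, the image of $\mathfrak m$ in this ring is an inverse limit of finite nilpotent rings. By Proposition 5.1,
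$$\mathfrak m\text{ acts nilpotently on each cyclic submodule }\Lambda m.\tag{4}$$

Apply Lemma 3.2 to the map $V\times M\to M$, $(v,m)\mapsto(v-1)m$. We obtain finite sets $V_0\subseteq V$ and $M_0\subseteq M$ with
$$\mathfrak mM\subseteq\mathfrak aM+M_1,\qquad\text{where }\ \mathfrak a=\sum_{v\in V_0}(v-1)\Lambda,\quad M_1=\sum_{m\in M_0}\Lambda m.$$
No closure is needed, because $\mathfrak aM$ and $M_1$ are compact. By commutativity, $\mathfrak m^jM\subseteq\mathfrak a^jM+M_1$ for all $j$.

Each $v\in V_0$ has $p$-power order, so $\mathfrak a$ is nilpotent. Hence $\mathfrak m^jM\subseteq M_1$ for some $j$. By (4), a further power of $\mathfrak m$ annihilates $M_1$. ∎

## 6. Proof of Theorem 2

The pro-$p$ assertion is Proposition 5.2. For the general case we use Wilson's theorem [Wi], which relies on the classification of finite simple groups.

> A compact Hausdorff torsion group has a finite series of closed characteristic subgroups in which each factor is either a pro-$p$ group, for some prime $p$, or a Cartesian product of isomorphic finite simple groups.

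Let $H$ be a small profinite group. It is torsion, so it has such a series, and the factors are small.

Suppose that a factor is a product of nonabelian finite simple groups. The group $G$ permutes these simple groups. Its orbits on them are finite, since the kernel of each coordinate projection is open and so has finitely many $G$-images. Infinitely many orbits would give an infinite ascending chain of closed invariant subgroups. So this factor is finite.

By Proposition 5.2 and Lemma 3.1(4), we can now refine the series to a finite series of closed invariant normal subgroups whose factors are finite or elementary abelian. In particular, $H$ has finite exponent.

We prove by induction on the length of such a series that $H$ has an open nilpotent subgroup. Let $M$ be the last nontrivial term. By the induction hypothesis, after replacing $H$ by an invariant open subgroup containing $M$, we may assume that $H/M$ is nilpotent. If $M$ is finite, any open subgroup meeting $M$ trivially is nilpotent.

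Otherwise $M$ is an elementary abelian pro-$p$ group. Write $H/M=P\times Q$, where $P$ is pro-$p$ and $Q$ is pro-$p'$. The preimage of $P$ is a small pro-$p$ group, hence nilpotent. So $P$ acts nilpotently on $M$.

Let $Q_1\ge Q_2\ge\cdots$ be a base of invariant open normal subgroups of $Q$. The centralizers $C_M(Q_n)$ form an ascending chain of closed invariant subgroups of $M$. We claim that their union is dense. If $M'$ is an open $H$-submodule of $M$, then $Q_n$ acts trivially on $M/M'$ for large $n$. Averaging over the pro-$p'$ group $Q_n$ defines a projection $M\to C_M(Q_n)$ that is the identity modulo $M'$. Hence $C_M(Q_n)+M'=M$, which proves the claim.

By Lemma 3.1(3), some $Q_n$ centralizes $M$. The nilpotent group $P\times Q_n$ then acts nilpotently on $M$. Its preimage in $H$ is an open nilpotent subgroup. ∎
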